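\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma_\lambda}
\newcommand{\fla}{{F^\lambda}}
\newcommand{\mula}{{\mu_\lambda}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\Gr}{\mathrm{Gr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The spectrum of the von Koch functions]{A short proof of the multifractal spectrum\\ of the parametrized von Koch functions}
\author{Claude}
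\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buczolich, Demichel and Seuret determined the multifractal spectrum of a family of functions $\fla$, $\la\in(\frac{\sqrt2}6,\frac56)$, which contains the nowhere differentiable function of von Koch. We give a short, self-contained proof of their theorem. Up to a negligible factor, each slope in the construction of $\fla$ equals the largest product of fixed weights over the final blocks of its address. The upper bound for the spectrum then reduces to the convergence of two geometric series, and the lower bound to the law of large numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The 1904 memoir of von Koch \cite{Koch} is remembered for the snowflake curve. It also contains a variant of that curve which is the graph of a continuous, nowhere differentiable function. The fine regularity of this function was described only recently, by Buczolich, Demichel and Seuret \cite{BDS}, who placed it in a one-parameter family and computed the multifractal spectrum for a large range of parameters. Their proof, the only one we know of, is at its hardest in the subrange containing von Koch's own example. We give here a much shorter proof, which treats all the parameters and both sides of the spectrum together.

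\medskip

\noindent{\bf The functions $\fla$.} Let $\la>0$. Given a non-vertical segment $AB$, let $A'$ and $B'$ be its trisection points, with $A'$ nearer to $A$, and let $V$ be the point at height $\la|AB|$ directly above its midpoint. The operation $\Omega^\la$ replaces $AB$ by the polygonal line $AA'VB'B$. Start from $F^\la_0=0$ on $[0,1]$, and obtain the graph of $F^\la_{n+1}$ by applying $\Omega^\la$ to each of the $4^n$ segments of the graph of $F^\la_n$. The non-decreasing limit $\fla=\lim_n F^\la_n$ is the {\it generalized von Koch function}. Von Koch's choice was $\la=\frac{\sqrt3}6$.

\medskip

\noindent{\bf Main result.} Regularity is measured in the usual way.

\begin{definition}
A bounded function $f:[0,1]\to\R$ belongs to $\cC^\alpha(x)$, $\alpha\geq0$, if $f(y)=P(y-x)+O(|y-x|^\alpha)$ as $y\to x$ in $[0,1]$, for some polynomial $P$ of degree at most $\lfloor\alpha\rfloor$. The pointwise H\"older exponent, its level sets and the multifractal spectrum are
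\[
h_f(x)=\sup\{\alpha: f\in\cC^\alpha(x)\},\quad E_f(\alpha)=\{x:h_f(x)=\alpha\},\quad d_f(\alpha)=\dimh E_f(\alpha),
\]
with $\dimh\emptyset=-\infty$. The support of $d_f$ is $\{\alpha:E_f(\alpha)\neq\emptyset\}$, and $\Gr(d_f)$ is the graph of $d_f$ over its support.
\end{definition}

For $\la\in(\frac16,\frac56)$, consider the similarities
\[
S_0(x)=\frac x3,\quad S_1(x)=\frac13+\frac x6,\quad S_2(x)=\frac23-\frac x6,\quad S_3(x)=\frac23+\frac x3,
\]
their ratios $r_0=r_3=\frac13$, $r_1=r_2=\frac16$, and the weights
\[
c_0=c_3=1,\qquad c_1=6\la+1,\qquad c_2=6\la-1.
\]

\begin{definition}
Let $\ga$ be the solution of $\sum_i c_ir_i^{\ga}=1$, let $p_{\la,i}=c_ir_i^{\ga}$, and let $\mula$ be the probability measure such that $\mula=\sum_ip_{\la,i}\,\mula\circ S_i^{-1}$. Its $L^q$-spectrum $\tau_\mula$ and the Legendre transform $\tau^*_\mula$ are defined by
\[
\sum_{i=0}^3p_{\la,i}^q\,r_i^{-\tau_\mula(q)}=1
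\quad\text{and}\quad
\tau^*_\mula(\alpha)=\inf_{q\in\R}\big(\alpha q-\tau_\mula(q)\big).
\]
\end{definition}

The following is Theorem 1.8 of \cite{BDS}.

\begin{theorem}\label{main}
Let $\la\in(\frac{\sqrt2}6,\frac56)$, and set
\[
\alpha_{\la,\min}=1-\frac{\log(6\la+1)}{\log6},\qquad
\alpha_{\la,\cL}=1-\frac{\log(36\la^2-1)}{4\log3+2\log6}.
\]
\begin{itemize}
\item[$(i)$] The spectrum $d_\fla$ has support $[\alpha_{\la,\min},1]$.
\item[$(ii)$] On this interval, $d_\fla(\alpha)=\tau^*_\mula(\alpha+\ga-1)$. This function is strictly concave and attains its maximum, equal to $1$, at $\alpha_{\la,\cL}$.
\item[$(iii)$] The sets $\Gr(d_\fla)$ are compact. For the Hausdorff distance, the map $\la\mapsto\Gr(d_\fla)$ is continuous on $(\frac{\sqrt2}6,\frac56)\setminus\{\frac13\}$ and discontinuous at $\frac13$.
\end{itemize}
\end{theorem}

\noindent{\bf Comments on the proof.}
\begin{itemize}
\item[$(a)$] The segments of the construction are indexed by words $w$ in the letters $0,1,2,3$. Appending the letter $i$ multiplies a {\it large} slope by about $c_i$, so one is led to compare the slope with the product $c_w$ of the weights along $w$. This is the approach of \cite{BDS}. It fails at some points when $c_2<1$, because the slope can become small and then start growing afresh. These points are handled in \cite[Section 7]{BDS} by a long argument by contradiction, which builds an auxiliary iterated function system from a supposed exceptional set.

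\item[$(b)$] We compare the slope instead with
\[
K_w=\max\{c_v: v\text{ is a suffix of }w\}.
\]
This comparison holds for {\it every} word (Proposition \ref{prop:slopes}). Since a word is a prefix followed by a suffix, the positive moments of $K_w$ are bounded by a product of two geometric series (Lemma \ref{lem:series}). These two observations are the new ingredients. They replace Section 7 of \cite{BDS}, the case analysis of its Section 6, and all use of the multifractal theory of $\mula$. No result of \cite{BDS} is assumed.

\item[$(c)$] Several other ideas are borrowed. The coding, the recursion for the slopes, the expression of the exponent through the slopes, and the use of digit frequencies come from \cite{BDS}; Section \ref{sec:holder} is a condensed version of estimates in \cite[Section 3]{BDS}. The sequence $\log K_w$ obeys Lindley's recursion \cite{Lindley}, and comparing an affine recursion with maximal products is familiar in the theory of random difference equations \cite{Kesten,Goldie}. Finite differences are a standard way to eliminate the polynomial $P$; see \cite{Dubuc,Allaart} for self-affine functions and \cite{Nicolay} for Takagi-type functions. The Legendre computations and the covering argument follow the classical pattern of \cite{CM}, and the dimension of a set of prescribed frequencies is estimated as in \cite{Eggleston,Billingsley}.
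\end{itemize}

\medskip

\noindent{\bf Outline of the paper.} Section \ref{sec:slopes} estimates the slopes, and Section \ref{sec:holder} deduces the H\"older exponent at every point. Section \ref{sec:legendre} collects elementary facts about $\tau^*_\mula$. Section \ref{sec:spectrum} proves the two dimension bounds and Theorem \ref{main}.

\section{The coding of $[0,1]$ and the slopes of $F^\la_n$}\label{sec:slopes}

From now on $\la\in(\frac16,\frac56)$, and we write $F$ and $F_n$ for $\fla$ and $F_n^\la$. Define $\theta_i$ by $c_i=r_i^{-\theta_i}$. Then $\theta_0=\theta_3=0$, and
\[
t_-:=\min_i\theta_i=\min(0,\theta_2),\qquad t_+:=\max_i\theta_i=\theta_1=1-\alpha_{\la,\min}\in(0,1).
\]

Let $\cW$ be the set of finite words over $\{0,1,2,3\}$, the empty word included. For $w=w_1\cdots w_n$, put $|w|=n$ and
\[
S_w=S_{w_1}\circ\cdots\circ S_{w_n},\quad I_w=S_w([0,1]),\quad r_w=\prod_{k=1}^nr_{w_k},\quad c_w=\prod_{k=1}^nc_{w_k}.
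\]
Empty products equal $1$. We set $K_w=\max_{w=uv}c_v$, where $u$ and $v$ may be empty. Since $c_v\leq r_v^{-t_+}\leq r_w^{-t_+}$ for every suffix $v$ of $w$,
\begin{equation}\label{eq:range}
1\leq K_w\leq r_w^{-t_+}.
\end{equation}
For $\omega\in\Sigma=\{0,1,2,3\}^\N$, let $\omega|n$ be its prefix of length $n$, and let $\pi(\omega)$ be the unique point of $\bigcap_nI_{\omega|n}$. The map $\pi:\Sigma\to[0,1]$ is onto.

The intervals $I_w$ with $|w|=n$ tile $[0,1]$, and they are the projections of the $4^n$ segments of the graph of $F_n$. Let $L_w$ be the length of the segment above $I_w$, and let
\[
m_w=\frac{F_n(S_w(1))-F_n(S_w(0))}{r_w},\qquad M_w=\sqrt{1+m_w^2}=\frac{L_w}{r_w}.
\]
Thus $m_w$ is the slope of this segment, read in the direction given by $S_w$. With the symmetric tent $\Lambda(y)=\max(0,1-|6y-3|)$, the operation $\Omega^\la$ reads
\begin{equation}\label{eq:tent}
F_{n+1}\circ S_w=F_n\circ S_w+\la L_w\Lambda\qquad(|w|=n).
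\end{equation}
Both $S_1$ and $S_2$ send $0$ to a foot of the tent and $1$ to its summit. Hence
\begin{equation}\label{eq:rec}
m_{w0}=m_{w3}=m_w,\qquad m_{w1}=6\la M_w+m_w,\qquad m_{w2}=6\la M_w-m_w.
\end{equation}
As $m_\emptyset=0$ and $6\la>1$, all the $m_w$ are non-negative.

\begin{proposition}\label{prop:slopes}
For every $w\in\cW$, we have $\frac12K_w\leq M_w\leq7(|w|+1)K_w$.
\end{proposition}

\begin{proof}
Put $N_w=M_w+m_w$. Then $1\leq M_w\leq N_w\leq2M_w$ and $1/N_w=M_w-m_w$. We claim that for every letter $i$,
\begin{equation}\label{eq:affine}
c_iN_w\leq N_{wi}\leq c_iN_w+7.
\end{equation}
For $i\in\{0,3\}$ this holds because $N_{wi}=N_w$. For $i\in\{1,2\}$, the recursion \eqref{eq:rec} can be written $2m_{wi}=c_iN_w+c_{3-i}/N_w$. So
\[
N_{wi}=2m_{wi}+\frac1{N_{wi}}=c_iN_w+\frac{c_{3-i}}{N_w}+\frac1{N_{wi}},
\]
and \eqref{eq:affine} follows from $0<c_{3-i}<6$.

Iterating the left inequality gives $N_{uv}\geq c_vN_u\geq c_v$, whence $N_w\geq K_w$. Iterating the right one from $N_\emptyset=1$ gives $N_w\leq7\sum_{w=uv}c_v\leq7(|w|+1)K_w$.
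\end{proof}

\section{The pointwise H\"older exponents of $\fla$}\label{sec:holder}

We first control the oscillation of $F$ on and next to an interval $I_w$.

\begin{lemma}\label{lem:osc}
The sequence $(F_n)$ converges uniformly, and there is a constant $C$, depending only on $\la$, with the following properties.
\begin{itemize}
\item[$(i)$] If $x,y\in I_w$, then $|F(x)-F(y)|\leq CL_w$.
\item[$(ii)$] If $|w|=|w'|$ and $I_w$, $I_{w'}$ are adjacent, then $r_{w'}\geq\frac12r_w$ and $L_{w'}\leq CL_w$.
\end{itemize}
\end{lemma}

\begin{proof}
The operation $\Omega^\la$ produces two segments of length $\frac13|AB|$. By the triangle inequality, the other two have lengths between $(\la-\frac16)|AB|$ and $(\la+\frac16)|AB|$. Therefore
\begin{equation}\label{eq:ratio}
0<\kappa:=\min\big(\tfrac13,\la-\tfrac16\big)\leq\frac{L_{wi}}{L_w}\leq\rho:=\la+\tfrac16<1.
\end{equation}

Let $|w|=n$. By \eqref{eq:tent} and \eqref{eq:ratio}, we have $0\leq F_{n+k+1}-F_{n+k}\leq\la\rho^kL_w$ on $I_w$ for all $k\geq0$. This proves uniform convergence, and shows that $0\leq F-F_n\leq\la L_w/(1-\rho)$ on $I_w$. Since $F_n$ varies by at most $L_w$ on $I_w$, we obtain $(i)$.

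For $(ii)$, write $w=uiv$ and $w'=ujv'$ with letters $i\neq j$. The common point of $I_w$ and $I_{w'}$ is an endpoint of both $I_{ui}$ and $I_{uj}$. So each of $I_v$ and $I_{v'}$ contains $0$ or $1$, which forces each of $v$ and $v'$ to be of the form $0\cdots0$ or $3\cdots3$. The letters $0$ and $3$ divide both $r$ and $L$ by $3$. Hence $r_{w'}/r_w=r_j/r_i\geq\frac12$ and $L_{w'}/L_w=L_{uj}/L_{ui}\leq\rho/\kappa$.
\end{proof}

\begin{proposition}\label{prop:holder}
For every $\omega\in\Sigma$,
\begin{equation}\label{eq:holder}
h_F(\pi(\omega))=1-\limsup_{n\to\infty}\frac{\log K_{\omega|n}}{|\log r_{\omega|n}|}\ \in[1-t_+,1].
\end{equation}
\end{proposition}

\begin{proof}
Let $x=\pi(\omega)$, and denote by $H$ the right-hand side of the equality. By \eqref{eq:range}, $H\in[1-t_+,1]$. Since $L_w=r_wM_w$ and $|\log r_w|\geq|w|\log3$, Proposition \ref{prop:slopes} gives
\[
H=\liminf_{n\to\infty}\frac{\log L_{\omega|n}}{\log r_{\omega|n}}.
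\]

Let $0<\alpha<H$, and let $y\in[0,1]$ be close to $x$, with $y\neq x$. Take the longest prefix $w$ of $\omega$ such that $|y-x|\leq\frac12r_w$. Then $r_w<12|y-x|$. By Lemma \ref{lem:osc}$(ii)$, $y$ lies in $I_w$ or in an adjacent interval of the same generation. Both parts of that lemma now give
\[
|F(y)-F(x)|\leq(C+C^2)L_w\leq(C+C^2)r_w^\alpha=O(|y-x|^\alpha).
\]
Thus $h_F(x)\geq H$.

Suppose that $h_F(x)>H$. Then $F\in\cC^\alpha(x)$ for some $\alpha\in(H,2)$, with a polynomial $P$ of degree at most $1$. The construction never moves a vertex, so \eqref{eq:tent} yields
\[
F(S_w(\tfrac12))-\tfrac12F(S_w(0))-\tfrac12F(S_w(1))=\la L_w.
\]
This second difference vanishes on affine functions. Taking $w=\omega|n$, we get $L_{\omega|n}=O(r_{\omega|n}^\alpha)$. Hence $H\geq\alpha$, a contradiction.
\end{proof}

\section{The Legendre transform $\tau^*_\mula$}\label{sec:legendre}

Define $\sigma=\sigma_\la$ and $D=D_\la$ by
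\begin{equation}\label{eq:sigma}
\sum_{i=0}^3c_i^q\,r_i^{\sigma(q)}=1
\quad\text{and}\quad
D(t)=\inf_{q\in\R}\big(\sigma(q)-qt\big).
\end{equation}
By the implicit function theorem, $\sigma$ is smooth in $(\la,q)$. Since $p_{\la,i}=c_ir_i^{\ga}$, we have $\tau_\mula(q)=\ga q-\sigma(q)$, and so
\begin{equation}\label{eq:shift}
\tau^*_\mula(\alpha+\ga-1)=D(1-\alpha).
\end{equation}
For a probability vector $\beta=(\beta_0,\ldots,\beta_3)$, with $0\log0=0$, put
\[
\Theta(\beta)=\frac{\sum_i\beta_i\log c_i}{\sum_i\beta_i|\log r_i|},\qquad
\Delta(\beta)=\frac{\sum_i\beta_i\log\beta_i}{\sum_i\beta_i\log r_i}.
\]
Both are continuous in $\beta$, and $\Theta(\beta)$ is a weighted mean of the $\theta_i$.

\begin{lemma}\label{lem:legendre}
\begin{itemize}
\item[$(i)$] We have $\sigma''>0$, $\sigma(0)=1$ and $\sigma'(0)=1-\alpha_{\la,\cL}\in(t_-,t_+)$.
\item[$(ii)$] On $[t_-,t_+]$, the function $D$ is non-negative, continuous and strictly concave. Its maximum is $D(\sigma'(0))=1$, and $D(t_+)=0$.
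\item[$(iii)$] For each $t\in[t_-,t_+]$, some probability vector $\beta$ satisfies $\Theta(\beta)=t$ and $\Delta(\beta)=D(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta_i(q)=c_i^qr_i^{\sigma(q)}=r_i^{\sigma(q)-q\theta_i}$. Differentiating $\sum_i\beta_i(q)=1$ twice gives
\[
\sigma'(q)=\Theta(\beta(q)),\qquad
\sigma''(q)=\frac{\sum_i\beta_i(q)(\log r_i)^2(\sigma'(q)-\theta_i)^2}{\sum_i\beta_i(q)|\log r_i|}>0.
\]
The largest $\beta_i(q)$ lies in $[\frac14,1]$, so $0\leq\sigma(q)-\max_iq\theta_i\leq2$. It follows that $\sigma'$ is an increasing bijection from $\R$ onto $(t_-,t_+)$, and that $D\geq0$ on $[t_-,t_+]$. As $\sum_ir_i=1$, we have $\sigma(0)=1$ and $\beta(0)=(\frac13,\frac16,\frac16,\frac13)$. Computing $\Theta(\beta(0))$ completes $(i)$.

For $t=\sigma'(q)$, the infimum in \eqref{eq:sigma} is attained at $q$, and
\begin{equation}\label{eq:param}
D(t)=\sigma(q)-qt=\Delta(\beta(q)),\qquad D'(t)=-q.
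\end{equation}
An infimum of affine functions is concave and upper semicontinuous, so $D$ is continuous on $[t_-,t_+]$. By \eqref{eq:param} it is strictly concave, with maximum $1$ at $\sigma'(0)$.

Formula \eqref{eq:param} also proves $(iii)$ for $t\in(t_-,t_+)$. For $t=t_\pm$, take a limit point of $\beta(q)$ as $q\to\pm\infty$. Finally, $\Theta(\beta)=t_+$ forces $\beta=(0,1,0,0)$, so $D(t_+)=0$.
\end{proof}

The next lemma is needed only for item $(iii)$ of Theorem \ref{main}.

\begin{lemma}\label{lem:param}
\begin{itemize}
\item[$(i)$] If $\la>\frac13$, then $D_\la(0)=\frac{\log2}{\log3}<D_{1/3}(0)$.
\item[$(ii)$] The map $(\la,t)\mapsto D_\la(t)$ is continuous on $\{\la\neq\frac13,\ 0\leq t\leq t_+(\la)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\la\geq\frac13$ we have $t_-=0$, so $\sigma$ increases and $D(0)=\lim_{q\to-\infty}\sigma(q)$. Passing to the limit in \eqref{eq:sigma} gives $\sum_{i:\,c_i=1}r_i^{D(0)}=1$. The sum is over $\{0,3\}$ if $\la>\frac13$, and over $\{0,2,3\}$ if $\la=\frac13$. This proves $(i)$.

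Where $t_-<t<t_+$, the solution $q$ of $\sigma_\la'(q)=t$ is continuous in $(\la,t)$ by the implicit function theorem, and so is $D$ by \eqref{eq:param}. Being an infimum of continuous functions, $D$ is upper semicontinuous in $(\la,t)$, so at the remaining points we only need lower semicontinuity. At $t=t_+$, it holds because $D\geq0$ and $D_\la(t_+)=0$. The case $t=t_-$ occurs only when $t=0$ and $\la>\frac13$. There it follows from the bound $D_\la(t)\geq(1-t/t_+(\la))\frac{\log2}{\log3}$, which concavity gives for all $\la>\frac13$ and $t\in[0,t_+(\la)]$.
\end{proof}

\section{The multifractal spectrum of $\fla$}\label{sec:spectrum}

\subsection{The upper bound}

The hypothesis $\la>\frac{\sqrt2}6$ enters here, in the form $\sigma'(0)>0$.

\begin{lemma}\label{lem:series}
Let $\la\in(\frac{\sqrt2}6,\frac56)$, $q\in\R$ and $s>\sigma(q)$. Then $\sum_{w\in\cW}K_w^q\,r_w^s<\infty$.
\end{lemma}

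\begin{proof}
The geometric series $\sum_{v\in\cW}c_v^qr_v^s=\sum_{n\geq0}\big(\sum_ic_i^qr_i^s\big)^n$ converges because $s>\sigma(q)$. If $q\leq0$, then $K_w^q\leq c_w^q$ and we are done. If $q>0$, then $K_w^q\leq\sum_{w=uv}c_v^q$, and therefore
\[
\sum_{w\in\cW}K_w^q\,r_w^s\leq\Big(\sum_{u\in\cW}r_u^s\Big)\Big(\sum_{v\in\cW}c_v^q\,r_v^s\Big).
\]
By convexity, $s>\sigma(q)\geq1+q\sigma'(0)>1$. So $\sum_ir_i^s<1$, and the first factor is finite too.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\la\in(\frac{\sqrt2}6,\frac56)$ and $t\in[0,t_+]$. Then $d_F(1-t)\leq D(t)$.
\end{proposition}

\begin{proof}
Fix $q\in\R$ and $\eps>0$, and let $\cW'=\{w\in\cW:K_w^q\geq r_w^{-qt+\eps}\}$. If $h_F(\pi(\omega))=1-t$, then by \eqref{eq:holder} the ratio $\log K_{\omega|n}/|\log r_{\omega|n}|$ tends to $t$ along a subsequence. Whatever the sign of $q$, infinitely many prefixes of $\omega$ thus belong to $\cW'$. So, for every $n$, the intervals $I_w$ with $w\in\cW'$ and $|w|\geq n$ cover $E_F(1-t)$. By Lemma \ref{lem:series},
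\[
\sum_{w\in\cW'}r_w^{\sigma(q)-qt+2\eps}\leq\sum_{w\in\cW}K_w^q\,r_w^{\sigma(q)+\eps}<\infty.
\]
The exponent on the left is positive, since $D(t)\geq0$. Hence $d_F(1-t)\leq\sigma(q)-qt+2\eps$. Let $\eps\to0$ and take the infimum over $q$.
\end{proof}

\subsection{The lower bound}

This bound holds for all $\la\in(\frac16,\frac56)$.

\begin{proposition}\label{prop:lower}
For $t\in[0,t_+]$, the set $E_F(1-t)$ is non-empty and $d_F(1-t)\geq D(t)$.
\end{proposition}

\begin{proof}
Take $\beta$ from Lemma \ref{lem:legendre}$(iii)$. Let $\PP=\beta^{\otimes\N}$, and let $\beta_w=\prod_k\beta_{w_k}$ be the probability of the prefix $w$. Let $G\subset\Sigma$ consist of the sequences in which each letter $i$ has frequency $\beta_i$, and does not occur if $\beta_i=0$. By the strong law of large numbers, $\PP(G)=1$.

Let $\omega\in G$. Then $\log c_{\omega|n}=n\varphi+o(n)$, where $\varphi=\sum_i\beta_i\log c_i$ is non-negative because $t\geq0$. Consequently
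\[
\log K_{\omega|n}=\max_{0\leq k\leq n}\big(\log c_{\omega|n}-\log c_{\omega|k}\big)
=\max_{0\leq k\leq n}(n-k)\varphi+o(n)=n\varphi+o(n).
\]
Formula \eqref{eq:holder} gives $h_F(\pi(\omega))=1-\Theta(\beta)=1-t$. So $E_F(1-t)$ contains the non-empty set $\pi(G)$, which settles the case $D(t)=0$.

Now let $0<s<D(t)$. On $G$ we have $\log\beta_{\omega|n}/\log r_{\omega|n}\to\Delta(\beta)=D(t)$. Hence, for $R$ large enough, the set
\[
G_R=\{\omega\in G:\beta_{\omega|n}\leq R\,r_{\omega|n}^s\text{ for all }n\}
\]
has positive probability. Let $J$ be an interval of length $\ell\in(0,1)$. Every $\omega\in\Sigma$ has a shortest prefix $w$ with $r_w\leq\ell$. The intervals $I_w$ so obtained have disjoint interiors and lengths in $(\ell/6,\ell]$. Those meeting $J$ lie in an interval of length $3\ell$, so there are at most $18$ of them. Thus
\[
\PP\big(G_R\cap\pi^{-1}(J)\big)\leq18R\,\ell^s.
\]
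Every cover of $\pi(G)$ by such intervals $J_k$ therefore satisfies $\sum_k|J_k|^s\geq\PP(G_R)/(18R)$. This shows that $\dimh\pi(G)\geq s$, and we let $s\to D(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Recall that $1-t_+=\alpha_{\la,\min}$. By Proposition \ref{prop:holder}, all the exponents of $F$ lie in $[\alpha_{\la,\min},1]$, and by Proposition \ref{prop:lower} every such value occurs. This is $(i)$.

Propositions \ref{prop:upper} and \ref{prop:lower}, together with \eqref{eq:shift}, give
\[
d_F(\alpha)=D(1-\alpha)=\tau^*_\mula(\alpha+\ga-1)\qquad\text{for }\alpha\in[\alpha_{\la,\min},1].
\]
Since $0<\sigma'(0)<t_+$, the rest of $(ii)$ follows from Lemma \ref{lem:legendre}.

Finally, $\Gr(d_\fla)$ is the image of $[0,1]$ under the continuous map
\[
\Gamma_\la(y)=\big(1-y\,t_+(\la),\ D_\la(y\,t_+(\la))\big),
\]
so it is compact. If $\la_n\to\la\neq\frac13$, then $\Gamma_{\la_n}\to\Gamma_\la$ uniformly by Lemma \ref{lem:param}$(ii)$, and the graphs converge in the Hausdorff distance. By Lemma \ref{lem:param}$(i)$, the point $(1,\frac{\log2}{\log3})$ belongs to $\Gr(d_\fla)$ for every $\la>\frac13$, but lies outside the compact set $\Gr(d_{F^{1/3}})$. So continuity fails at $\frac13$, and $(iii)$ is proved. \qed

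\end{document}
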